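\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lv}{\mathrm{Lv}}
\newcommand{\ShG}{\mathrm{ShG}}
\newcommand{\GFF}{\mathrm{GFF}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}{\mathsf m}

\title{Optimal couplings for the Liouville and the sinh-Gordon model\\ in the $L^1$ phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

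\begin{document}
\maketitle

\begin{abstract}
For all $\beta\in(0,8\pi)$ we construct multiscale couplings of the Liouville field and the sinh-Gordon field on the two-dimensional torus with the Gaussian free field, whose difference has bounded expected $H^\alpha$ norm for every $\alpha<\min\{2,1+4\pi/\beta\}$. No coupling has this property at or above this exponent. We also determine the corresponding threshold for every moment of positive order. The construction runs the Polchinski flow in the opposite direction, from small scales to large scales.
\end{abstract}

\section{Introduction}
\subsection{Model and main results}

This paper determines how smooth the difference can be when the Liouville field ($\cE=\Lv$) or the sinh-Gordon field ($\cE=\ShG$) on the unit torus $\Omega=\mathbb T^2$ is coupled to the Gaussian free field. We fix $m>0$, $\lambda>0$ and $\beta\in(0,8\pi)$. This range is the whole subcritical, or $L^1$, phase of Gaussian multiplicative chaos.

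For $1/\epsilon\in\mathbb N$ let $\Omega_\epsilon=\Omega\cap\epsilon\Z^2$ and $X_\epsilon=\R^{\Omega_\epsilon}$. We write $\int_B f\,dx=\epsilon^2\sum_{x\in B}f_x$ and $\ip fg=\int_{\Omega_\epsilon}fg\,dx$. Let $A=-\Delta^\epsilon+m^2$, where $\Delta^\epsilon f(x)=\epsilon^{-2}\sum_{y\sim x}(f(y)-f(x))$, and let $\nu^{\GFF_\epsilon}$ be the centred Gaussian measure with covariance $A^{-1}$. The two models are
\begin{equation}\label{eq:model}
d\nu^{\cE_\epsilon}=\frac1Z e^{-V}d\nu^{\GFF_\epsilon},\qquad
V=\int_{\Omega_\epsilon}w_x\,dx,\qquad
w_x(\phi)=\lambda\epsilon^{\beta/4\pi}
\begin{cases}\exp(\sqrt\beta\phi_x),&\cE=\Lv,\\ \cosh(\sqrt\beta\phi_x),&\cE=\ShG.\end{cases}
\end{equation}
The Gaussian mean $\lambda_\epsilon$ of $w_x$ converges to some $\lambda_0\in(0,\infty)$ as $\epsilon\to0$. For $\epsilon=0$, let $M^\pm$ be the chaos measures of $\pm\sqrt\beta\phi$, where $\phi$ is the continuum free field, normalised so that $\E M^\pm(dx)=dx$. We define $\nu^{\cE_0}$ by the first formula in \eqref{eq:model} with $V=w(\Omega)$, where $w=\lambda_0M^+$ or $w=\lambda_0(M^++M^-)/2$. It is the weak limit of $\nu^{\cE_\epsilon}$, see Lemma~\ref{lem:conv}.

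The scale decomposition is that of Pauli and Villars: $c_t=(A+1/t)^{-1}$, so that $\dot c_t=q_t^2$ with $q_t=(1+tA)^{-1}$. For a standard Brownian motion $W$ in $(X_\epsilon,\ip\cdot\cdot)$, set
\[
Y_t=\int_0^tq_s\,dW_s,\qquad \Phi_t^{\GFF_\epsilon}=\int_t^\infty q_s\,dW_s,\qquad e^{-v_t(\varphi)}=\E\,e^{-V(\varphi+Y_t)}.
\]
The renormalised measure $\nu_t^{\cE_\epsilon}$ has density $e^{-v_t}/Z$ with respect to the law of $\Phi_t^{\GFF_\epsilon}$. In particular $\nu_0^{\cE_\epsilon}=\nu^{\cE_\epsilon}$.

For $\beta<4\pi$, Hofstetter \cite[Theorem 1.1]{H} coupled both models to $\Phi^{\GFF_\epsilon}$ on all scales. The difference field has a bounded second moment in $H^1$, and a bounded first moment in $H^\alpha$ for $\alpha<2-\beta/4\pi$. We show that the optimal exponent for the $p$-th moment is
\begin{equation}\label{eq:alphap}
\alpha_p=1+
\begin{cases}
\dfrac1p\min\Big\{1,\dfrac{4\pi}\beta\Big\},&0<p\le1,\\[2ex]
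\min\Big\{1,\dfrac{4\pi}\beta\Big\},&1\le p\le2,\\[2ex]
\min\Big\{1,\dfrac{16\pi}\beta\,\dfrac{p-1}{p^2}\Big\},&p\ge2.
\end{cases}
\end{equation}
Below, $C_0$ stands for continuous paths that tend to zero at infinity.

\begin{theorem}\label{thm:coupling}
Let $\beta\in(0,8\pi)$ and $\cE\in\{\Lv,\ShG\}$. For every $\epsilon>0$ there is a process $\Phi^{\cE_\epsilon}\in C_0([0,\infty),X_\epsilon)$ with
\[
\Phi_t^{\cE_\epsilon}=\Phi_t^{\Delta_\epsilon}+\Phi_t^{\GFF_\epsilon},\qquad \Phi_t^{\cE_\epsilon}\sim\nu_t^{\cE_\epsilon}\qquad(t\ge0),
\]
such that $\Phi_t^{\cE_\epsilon}$ is independent of $\Phi_0^{\GFF_\epsilon}-\Phi_t^{\GFF_\epsilon}$ for every $t>0$, and such that for all $p\ge1$, $\alpha<\alpha_p$ and $t_0>0$,
\begin{align}
&\sup_{\epsilon>0}\sup_{t\ge0}\E\|\Phi_t^{\Delta_\epsilon}\|_{H^\alpha}^p<\infty,\label{eq:main1}\\
&\sup_{\epsilon>0}\sup_{t\ge t_0}\E\|\Phi_t^{\Delta_\epsilon}\|_{H^2}^p<\infty,\label{eq:main2}\\
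&\lim_{t\to0}\sup_{\epsilon>0}\E\|\Phi_0^{\Delta_\epsilon}-\Phi_t^{\Delta_\epsilon}\|_{H^\alpha}^p=0.\label{eq:main3}
\end{align}
\end{theorem}

No other construction gives a larger exponent, even if the multiscale structure is dropped. For $\epsilon\ge0$ let
\[
\cW^\epsilon_{\alpha,p}=\inf\big\{\E\|\phi'-\phi\|_{H^\alpha}^p:\ \phi\sim\nu^{\GFF_\epsilon},\ \phi'\sim\nu^{\cE_\epsilon}\big\},
\]
where the infimum runs over all couplings.

\begin{theorem}\label{thm:sharp}
Let $\beta\in(0,8\pi)$, $\cE\in\{\Lv,\ShG\}$ and $p>0$.
\begin{itemize}
\item[(i)] If $\alpha<\alpha_p$, then $\sup_{\epsilon\ge0}\cW^\epsilon_{\alpha,p}<\infty$.
\item[(ii)] If $\alpha>\alpha_p$, or if $\alpha=\alpha_p$ and $p\in[1,2]$, then $\cW^0_{\alpha,p}=\infty$ and $\cW^\epsilon_{\alpha,p}\to\infty$ as $\epsilon\to0$.
\end{itemize}
In particular, for $\beta\in(0,8\pi)$ the conclusion of \cite[Theorem 1.1]{H} holds with the exponent $\alpha$ if and only if $\alpha<\min\{2,1+4\pi/\beta\}$.
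\end{theorem}

\begin{remark}
Since $\alpha_1>3/2$, the difference field is $\frac12$-H\"older continuous throughout the $L^1$ phase. The H\"older exponent $2(1-\sqrt{\beta/8\pi})^2$ of the Liouville coupling in \cite{HZ} tends to $0$ as $\beta\to8\pi$.
\end{remark}

\begin{remark}\label{rem:polchinski}
Our process is not the Polchinski process used in \cite{H}. For the latter, it is conjectured in \cite[Section 1.1]{H} that the first moment bound extends to the $L^1$ phase, up to an exponent $\alpha^*$ which degenerates to $1$ at $8\pi$. We prove this at the end of Section~\ref{sec:main}, with $\alpha^*=2-\beta/4\pi$ for $\beta\le2\pi$ and $\alpha^*=1+2(1-\sqrt{\beta/8\pi})^2$ for $2\pi\le\beta<8\pi$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:sharp} does not decide the endpoint $\alpha=\alpha_p$ for $p\notin[1,2]$. In the continuum we only consider the coupling at $t=0$. The critical model $\beta=8\pi$ needs a renormalisation different from \eqref{eq:model} and is not treated.
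\end{remark}

\subsection{Literature}

Multiscale couplings to the free field were introduced by Bauerschmidt and Hofstetter \cite{BH} for the sine-Gordon model, and extended to $\mathcal P(\phi)_2$ in \cite{BGH}. They rest on the Polchinski flow \cite{BB,BBD} and on the variational method of \cite{BG}. The results closest to ours are \cite{H} and the work of Hofstetter and Zeitouni \cite{HZ}, which gives almost sure H\"older bounds for the Liouville model when $\beta<8\pi$. Neither proves lower bounds.

In all these couplings the large scales are sampled first, and the drift at a given scale reacts to the peaks of the coarser field. We use the same type of drift, due to F\"ollmer \cite{F} (see also \cite{L}), but we sample the small scales first. The drift then sees only the average effect of the large scales. Because $e^{-V}$ is bounded, this effect is controlled by moments of order less than one, which accounts for the gain. The passage from a drift estimate to Sobolev norms follows \cite{BGH,H}, and the weighted norm in Appendix~\ref{app:sde} is adapted from \cite[Appendix A]{H}. For $p<1$ we use a second coupling, in the spirit of the maximal couplings of \cite{Go}.

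Exponential interactions go back to H{\o}egh-Krohn \cite{HK}, and multiplicative chaos to Kahane \cite{K}; see \cite{RV} for a survey and \cite{JSV,HKK} for its Besov regularity. Our lower bounds use Wong's tail asymptotics \cite{W}. The Langevin dynamics in the $L^1$ phase was constructed in \cite{HKK} for the Liouville model, and recently in \cite{CH} for interactions that include the sinh-Gordon model. For the massless sinh-Gordon model in infinite volume, see \cite{ABBD}.

\subsection{Notation}

Implicit constants may depend on $\beta,\lambda,m$ and on fixed exponents, but not on $\epsilon$ or on scale parameters. We drop $\epsilon$ and write $\mu=\nu^{\GFF_\epsilon}$ and $\nu=\nu^{\cE_\epsilon}$. The norm $\|\cdot\|_p$ is that of $L^p(\PP)$, while $\|\cdot\|_{L^p}$ is a spatial norm. For $\rho\in X_\epsilon$ we put $\rho(B)=\int_B\rho\,dx$. Gradients refer to $\ip\cdot\cdot$.

Let $\Omega_\epsilon^*=2\pi\Z^2\cap[-\pi/\epsilon,\pi/\epsilon)^2$ and $\hat f(k)=\int f e^{-ik\cdot x}dx$. Then $\|f\|_{H^\alpha}^2=\sum_{k\in\Omega_\epsilon^*}(1+|k|^2)^\alpha|\hat f(k)|^2$. The Fourier multiplier of $A$ is $a_k\asymp1+|k|^2$, and $\Pi_j$ is the projection onto the frequencies $|k|\le2^j$. The operator $q_s$ preserves positivity, and its multiplier gives, for $\alpha\in[0,2]$,
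\begin{equation}\label{eq:q}
\|q_s\|_{L^1\to L^2}=\|q_s\|_{L^2\to L^\infty}\lesssim\kappa(s):=s^{-1/2}\wedge s^{-1},\qquad
\|q_s\|_{L^2\to H^\alpha}\lesssim s^{-\alpha/2}\wedge s^{-1}.
\end{equation}
We use the standard asymptotics of the kernel of $c_\infty=A^{-1}$,
\begin{equation}\label{eq:green}
c_\infty(x,y)=\frac1{2\pi}\log\frac1{|x-y|\vee\epsilon}+O(1).
\end{equation}
By Jensen's inequality $Z\ge e^{-\lambda_\epsilon}\gtrsim1$, so that $\nu\lesssim\mu$. In both models,
\begin{equation}\label{eq:V}
|(\nabla V)_x|\le\sqrt\beta\,w_x,\qquad \He V=\beta\operatorname{diag}(w),\qquad w_x(\phi+h)\le e^{\sqrt\beta|h_x|}w_x(\phi).
\end{equation}
Finally, we set
\[
r_*=\frac{8\pi}\beta,\qquad \xi(r)=2r+\frac{2r(1-r)}{r_*},\qquad
\sigma_p=\alpha_p-1=\min\Big\{1,\frac{2r_*(p-1)}{p^2}\Big\}\quad(p\ge2).
\]
We fix $r_0\in(1,r_*\wedge2)$ and put $\eta=\xi(r_0)-2=2(r_0-1)(1-r_0/r_*)\in(0,2)$.

\section{Stochastic control formulation}

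This section defines the coupling and collects the estimates from which the theorems follow.

\subsection{Reversing the order of the scales}

Unless another argument is shown, $V$ and $w$ are evaluated at $\phi=Y_\infty\sim\mu$. Let $d\Q=Z^{-1}e^{-V}d\PP$. For $0\le t\le s\le\infty$ let $\cF_{t,s}$ be generated by the increments of $W$ on $[t,s]$, and set
\[
G_{t,s}(\varphi)=\E\,e^{-V(\varphi+Y_t+\Phi_s^\GFF)},\qquad u_{t,s}=q_s\nabla\log G_{t,s}.
\]
For each initial scale $t$ we solve, forward in $s\in[t,\infty]$,
\begin{equation}\label{eq:sde}
U_{t,s}=Y_s-Y_t+\int_t^sq_\tau u_{t,\tau}(U_{t,\tau})\,d\tau.
\end{equation}
The coupling is
\begin{equation}\label{eq:def}
\Phi_t^\cE=U_{t,\infty},\qquad \Phi_t^\Delta=\int_t^\infty q_su_{t,s}(U_{t,s})\,ds.
\end{equation}
Put $g_{t,s}=\E[e^{-V}\mid\cF_{t,s}]=G_{t,s}(Y_s-Y_t)$ and $\gamma_{t,s}=q_s\E[\nabla e^{-V}\mid\cF_{t,s}]$. For fixed $\epsilon$, all derivatives of $e^{-V}$ are bounded. It\^o's formula and Bayes' formula therefore give
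\begin{equation}\label{eq:ito}
g_{t,s}=Z+\int_t^s\ip{\gamma_{t,\tau}}{dW_\tau},\qquad
u_{t,s}(Y_s-Y_t)=\frac{\gamma_{t,s}}{g_{t,s}}=-q_s\E_\Q[\nabla V\mid\cF_{t,s}].
\end{equation}

\subsection{Existence and estimates for the drift}

The first statement is proved in Appendix~\ref{app:sde}, and the next two in Section~\ref{sec:drift}.

\begin{proposition}\label{prop:sde}
Almost surely, \eqref{eq:sde} has a unique solution for all $t$ simultaneously, and $U$ is continuous on $\{0\le t\le s\le\infty\}$. The variable $U_{t,s}$ is $\cF_{t,s}$-measurable. For each $t$, the law of $(U_{t,s})_{s\ge t}$ under $\PP$ equals the law of $(Y_s-Y_t)_{s\ge t}$ under $\Q$.
\end{proposition}

\begin{proposition}\label{prop:drift}
Let $p\ge2$ and $0<\sigma<\sigma_p$. Uniformly in $\epsilon$ and $0\le t<s<\infty$,
\[
\big(\E\|u_{t,s}(U_{t,s})\|_{L^2}^p\big)^{1/p}\lesssim\kappa_\sigma(s):=s^{(\sigma-1)/2}\wedge s^{-1}.
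\]
\end{proposition}

\begin{proposition}\label{prop:stab}
For every $\delta>0$ we have $\sup_{\epsilon>0}\PP(\|\Phi_0^\Delta-\Phi_t^\Delta\|_{L^\infty}>\delta)\to0$ as $t\to0$.
\end{proposition}

\subsection{Estimates for arbitrary couplings}

In the next two statements, proved in Section~\ref{sec:lower}, we take $\epsilon=0$. The pair $(\phi,\phi')$ is any coupling of $\mu$ and $\nu$, and $h=\phi'-\phi$. The first obstruction is that the interaction lowers the variance of the Fourier modes.

\begin{proposition}\label{prop:lowerA}
We have $\E\|h\|_{H^2}=\infty$. If $p\in(0,1)$ and $\E\|h\|_{H^\alpha}^p<\infty$, then $\alpha\le1+1/p$.
\end{proposition}

The second obstruction is that the interaction suppresses the highest local peaks of the chaos. It is detected by
\[
\omega_n(h)=\sup_{|x-y|\le2^{1-n}}|h_x-h_y|+4^{-n}\|h\|_{L^\infty}.
\]

\begin{proposition}\label{prop:lowerB}
Suppose that $h\in H^\alpha$ a.s.\ for some $\alpha>1$. If $p\ge2$ and $\sigma_p<1$, then for all large $n$,
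\[
\|\omega_n(h)\|_p\gtrsim n^{-1/2}2^{-n\sigma_p}.
\]
If $\sigma_2<1$, then also $\E\,\omega_n(h)\gtrsim n^{-1/2}2^{-n\sigma_2}$.
\end{proposition}

\section{Estimates for the drift: proofs of Proposition \ref{prop:drift} and Proposition \ref{prop:stab}}\label{sec:drift}

\subsection{Masses of dyadic boxes}

Let $J=\lfloor\log_2(1/\epsilon)\rfloor$. For $0\le j\le J$, let $\cD_j$ be the partition of $\Omega_\epsilon$ by the $4^j$ half-open dyadic squares of side $2^{-j}$, and put
\[
[\rho]_j^2=\sum_{B\in\cD_j}|\rho|(B)^2 .
\]
For $s\in(0,1]$ let $j(s)$ be the largest $j\le J$ with $4^{-j}\ge s$. Thus $4^{-j(s)}\asymp s\vee\epsilon^2$ and $2^{j(s)}\le s^{-1/2}$. The following is a version of Gallagher's lemma \cite{Ga}.

\begin{lemma}\label{lem:sieve}
For $\rho\in X_\epsilon$, $0\le j\le J$ and $s\in(0,1]$,
\[
\sum_{k\in\Omega_\epsilon^*}\frac{|\hat\rho(k)|^2}{(1+4^{-j}|k|^2)^2}\lesssim4^j[\rho]_j^2,\qquad
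\|q_s\rho\|_{L^2}\lesssim2^{j(s)}[\rho]_{j(s)},\qquad
\ip\rho{c_s\rho}\lesssim\sum_{i=j(s)}^J[\rho]_i^2 .
\]
\end{lemma}

\begin{proof}
View $\rho$ as the measure $\epsilon^2\sum_x\rho_x\delta_x$ on $\Omega$, and let $S=[0,2^{-j})^2$. We have $|\hat{\mathbf 1}_S(k)|\gtrsim4^{-j}$ for $|k|_\infty\le\pi2^j$. For $k_0\in2\pi2^j\Z^2$, Plancherel's identity for $(e^{-ik_0\cdot x}\rho)*\mathbf 1_S$ gives
\[
16^{-j}\sum_{|k-k_0|_\infty\le\pi2^j}|\hat\rho(k)|^2\lesssim\int_\Omega|\rho|(x-S)^2dx\lesssim4^{-j}[\rho]_j^2 .
\]
Summing over $k_0$ with the weights $(1+4^{-j}|k_0|^2)^{-2}$ proves the first bound. The second follows since $1+sa_k\gtrsim1+4^{-j(s)}|k|^2$ on $\Omega_\epsilon^*$. For the third, write $\ip\rho{c_s\rho}=\int_0^s\|q_\tau\rho\|_{L^2}^2d\tau$ and note that $\{\tau:j(\tau)=i\}\subset(0,4^{-i}]$.
\end{proof}

By a \emph{splitting at level} $j\in\{0,\dots,J\}$ we mean one of the following decompositions $\phi=Y+\Psi$ into independent fields:
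\[
(Y,\Psi)=(Y_s,\Phi_s^\GFF)\ \text{ with }j(s)=j,\qquad\text{or}\qquad(Y,\Psi)=(\phi-\Pi_j\phi,\Pi_j\phi).
\]
Since $(1-\Pi_j)c_\infty\lesssim c_{4^{-j}}$ as operators, Lemma~\ref{lem:sieve} gives in both cases
\begin{equation}\label{eq:covY}
\ip\rho{\operatorname{Cov}(Y)\rho}\lesssim\sum_{i=j}^J[\rho]_i^2 .
\end{equation}
The rescaled chaos of the small scales is
\[
z_x=4^j\sum_\pm\exp\Big(\pm\sqrt\beta\,Y_x-\frac\beta2\E Y_x^2\Big).
\]
The following moment bounds are of a standard type and are derived in Appendix~\ref{app:chaos}.

\begin{lemma}\label{lem:moments}
Let $1\le r<r_*$, $0\le i\le J$ and $b\in\cD_i$. Then $\E\,w(b)^r\lesssim2^{-i\xi(r)}$. For a splitting at level $j\le i$, for $B\in\cD_j$ and $\theta\in(0,1]$,
\[
\E\,z(b)^r\lesssim2^{-(i-j)\xi(r)},\qquad \E[w(B)^\theta\mid Y]\lesssim2^{-j\xi(\theta)}z(B)^\theta .
\]
\end{lemma}

As $w(b)^2e^{-V}\lesssim w(b)^{r_0}$, the first bound implies $\E\big[[w]_i^2e^{-V}\big]\lesssim2^{-\eta i}$. Hence, by \eqref{eq:V} and Lemma~\ref{lem:sieve}, for $s\le1$,
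\begin{equation}\label{eq:fisher}
\E\big[\ip{\nabla V}{c_s\nabla V}e^{-V}\big]\lesssim\int_0^s2^{(2-\eta)j(\tau)}d\tau\lesssim s^{\eta/2}.
\end{equation}
The next lemma produces the exponent $\sigma_p$.

\begin{lemma}\label{lem:key}
Let $p\ge2$ and $\sigma<\sigma_p$. For a splitting at level $j$, the function $\rho=\E[we^{-V/4}\mid Y]$ satisfies $\|[\rho]_j\|_p\lesssim2^{-j\sigma}$.
\end{lemma}

\begin{proof}
Put $N_B=1+z(B)$ for $B\in\cD_j$. By Lemma~\ref{lem:moments}, its moments of order less than $r_*$ are bounded. Since $V\ge w(B)$ and $xe^{-x/4}\lesssim x^\theta$, the same lemma gives
\[
\rho(B)\lesssim2^{-j\xi(\theta)}N_B^\theta,\qquad\theta\in(0,1].
\]
The number $\xi(1\wedge\frac{r_*}p)-\frac2p$ equals $2-\frac2p\ge1$ if $p\le r_*$, and equals $2r_*(p-1)/p^2$ otherwise. In both cases it is at least $\sigma_p$. Since also $\sigma_2\ge\sigma_p$, we can choose $\theta,\theta'\in(0,1)$ with
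\[
2\theta<r_*,\quad\xi(\theta)-1\ge\sigma,\qquad p\theta'<r_*,\quad\xi(\theta')-2/p\ge\sigma .
\]
Define
\[
y_B=\min\big\{2^{-j\xi(\theta)}N_B^\theta,\ 2^{-j\xi(\theta')}N_B^{\theta'}\big\},\qquad R=\Big(\sum_{B\in\cD_j}y_B^2\Big)^{1/2}.
\]
Then $[\rho]_j\lesssim R$ and $\|R\|_2\lesssim2^{j-j\xi(\theta)}\le2^{-j\sigma}$. This settles $p=2$.

For $p>2$ we use the Maurey--Pisier inequality \cite[Theorem 2.2]{Pi}. For a locally Lipschitz function $R$ of a Gaussian vector $Y$, it states that
\[
\E|R-\E R|^p\le C_p\,\E\ip{\nabla R}{\operatorname{Cov}(Y)\nabla R}^{p/2}.
\]
For $x\in B$ we have $|(\nabla R)_x|\le\sqrt\beta\,y_B^2z_x/(RN_B)$. By \eqref{eq:covY},
\[
\ip{\nabla R}{\operatorname{Cov}(Y)\nabla R}\lesssim\sum_B\frac{y_B^4}{R^2}T_B\le\max_By_B^2T_B,
\]
where
\[
T_B=\sum_{i=j}^JT_{B,i},\qquad T_{B,i}=\sum_{b\in\cD_i,\,b\subset B}\Big(\frac{z(b)}{N_B}\Big)^2 .
\]
We have $T_{B,i}\le1$ and $T_{B,i}\le\sum_bz(b)^{r_0}$. Thus $\E T_{B,i}^n\lesssim2^{-\eta(i-j)}$ for every $n\ge1$, and by Minkowski's inequality all moments of $T_B$ are bounded. Since $p\theta'<r_*$, H\"older's inequality yields
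\[
\E|R-\E R|^p\lesssim\sum_B\E\big[y_B^pT_B^{p/2}\big]\lesssim4^j2^{-jp\xi(\theta')}\le2^{-jp\sigma}.\qedhere
\]
\end{proof}

\subsection{Size of the drift}

Let $\rho_{t,s}=\E[we^{-V/4}\mid\cF_{t,s}]$. Then $\|\rho_{t,s}\|_{L^1}\lesssim1$, and $|\gamma_{t,s}|\le\sqrt\beta\,q_s\rho_{t,s}$ pointwise. For $p\ge2$ and $0<\sigma<\sigma_p$ we have
\begin{equation}\label{eq:rho}
\big(\E\|\gamma_{t,s}\|_{L^2}^p\big)^{1/p}\lesssim\big(\E\|q_s\rho_{t,s}\|_{L^2}^p\big)^{1/p}\lesssim\kappa_\sigma(s).
\end{equation}
For $s\ge1$ this follows from \eqref{eq:q}. For $s\le1$, Jensen's inequality reduces it to $t=0$, and then Lemmas~\ref{lem:sieve} and~\ref{lem:key} give the bound $2^{(1-\sigma)j(s)}\le s^{(\sigma-1)/2}$.

\begin{proof}[Proof of Proposition \ref{prop:drift}]
By Proposition~\ref{prop:sde} we have to bound $\E_\Q\|u\|_{L^2}^p$, where $u=u_{t,s}(Y_s-Y_t)$. From \eqref{eq:ito}, \eqref{eq:q} and \eqref{eq:V},
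\begin{equation}\label{eq:crude}
\|u\|_{L^2}\lesssim\kappa(s)\,\E_\Q[V\mid\cF_{t,s}].
\end{equation}
All $\Q$-moments of $V$ are bounded, because $V^ne^{-V}\lesssim1$. This proves the claim for $s\ge1$.

Let $s\le1$. The Burkholder--Davis--Gundy inequality and \eqref{eq:rho} give $\|g_{t,s}-Z\|_p^2\lesssim\int_0^s\kappa_\sigma(\tau)^2d\tau\lesssim s^\sigma$. Hence $\Q(g_{t,s}<Z/2)\lesssim s^{p\sigma/2}$. On this event we use \eqref{eq:crude} and H\"older's inequality. On its complement we use $\|u\|_{L^2}\lesssim\|\gamma_{t,s}\|_{L^2}$. For any $\delta\in(0,1)$ we obtain
\[
\E_\Q\|u\|_{L^2}^p\lesssim s^{-p/2}s^{(1-\delta)p\sigma/2}+s^{p(\sigma-1)/2}.
\]
Since $\sigma<\sigma_p$ and $\delta$ are arbitrary, the claim follows.
\end{proof}

\subsection{Dependence on the initial scale}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Fix $\sigma\in(0,\sigma_2)$ and let $t\le1$. For $s\ge t$ put $\tilde U_s=U_{0,s}-U_{0,t}$ and $E_s=\tilde U_s-U_{t,s}$. Then
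\[
E_s=\int_t^sq_\tau\big[u_{0,\tau}(U_{0,\tau})-u_{t,\tau}(\tilde U_\tau-E_\tau)\big]d\tau,\qquad
\Phi_0^\Delta-\Phi_t^\Delta=E_\infty+\int_0^tq_su_{0,s}(U_{0,s})\,ds .
\]
The expected $L^\infty$ norm of the last integral is at most $C\int_0^t\kappa\kappa_\sigma\,ds\lesssim t^{\sigma/2}$.

Let $\delta_0=\log2/\sqrt\beta$. Let $L_s$ be the Lipschitz constant of $q_su_{t,s}\colon L^\infty\to L^\infty$ on the ball of radius $\delta_0$ around $\tilde U_s$, and set
\[
\mathcal L=\int_t^\infty L_s\,ds,\qquad
\mathcal R=\int_t^\infty\big\|q_s[u_{0,s}(U_{0,s})-u_{t,s}(\tilde U_s)]\big\|_{L^\infty}ds .
\]
By Gronwall's lemma, $\|E_\infty\|_{L^\infty}\le\mathcal Re^{\mathcal L}$ whenever the right hand side is less than $\delta_0$. It suffices to show that $\mathcal L$ is tight in $(t,\epsilon)$, and that $\mathcal R\to0$ in probability uniformly in $\epsilon$. Both are functionals of the path $U_{0,\cdot}$, so we may replace this path by $Y$ and $\PP$ by $\Q$.

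Let $\underline g=\inf_{s\ge t}(g_{0,s}\wedge g_{t,s})\le1$. The martingales $g_{0,\cdot}/Z$ and $g_{t,\cdot}/Z$ are the densities of $\Q$ in their respective filtrations. Optional stopping therefore gives
\begin{equation}\label{eq:inf}
\Q(\underline g<a)\le2a/Z,\qquad a>0.
\end{equation}

\emph{Tightness of $\mathcal L$.} If $\|h\|_{L^\infty}\le\delta_0$, then $w/2\le w(\cdot+h)\le2w$ by \eqref{eq:V}. At the point $Y_s-Y_t+h$ we thus have $G_{t,s}\ge\E[e^{-2V}\mid\cF_{t,s}]\ge g_{t,s}^2$ and, pointwise on $\Omega_\epsilon$,
\[
|\nabla G_{t,s}|\lesssim\rho_{t,s},\qquad
|(\He G_{t,s})f|\lesssim\|f\|_{L^\infty}\E[w(1+V)e^{-V/2}\mid\cF_{t,s}]\lesssim\|f\|_{L^\infty}\rho_{t,s}.
\]
Since $\|\rho_{t,s}\|_{L^1}\lesssim1$, it follows that $|(\He\log G_{t,s})f|\lesssim\underline g^{-4}\|f\|_{L^\infty}\rho_{t,s}$. As $q_s$ preserves positivity,
\[
L_s\lesssim\underline g^{-4}\|q_s^2\rho_{t,s}\|_{L^\infty}\lesssim\underline g^{-4}\kappa(s)\|q_s\rho_{t,s}\|_{L^2}.
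\]
By \eqref{eq:rho} and $\Q\lesssim\PP$ we get $\E_\Q[\underline g^4\mathcal L]\lesssim\int_0^\infty\kappa\kappa_\sigma\,ds<\infty$. Together with \eqref{eq:inf}, this gives tightness.

\emph{Smallness of $\mathcal R$.} Let $\Theta=\|g_{0,\infty}-g_{t,\infty}\|_2$. The Gaussian Poincar\'e inequality in $Y_t$ and \eqref{eq:fisher} give $\Theta^2\lesssim t^{\eta/2}$. By \eqref{eq:ito} and It\^o's isometry,
\[
\int_t^\infty\E\|\gamma_{0,s}-\gamma_{t,s}\|_{L^2}^2ds\le\Theta^2,\qquad\|g_{0,s}-g_{t,s}\|_2\le\Theta\quad(s\ge t).
\]
Moreover, \eqref{eq:ito} and \eqref{eq:q} imply
\[
\underline g^2\mathcal R\lesssim\int_t^\infty\kappa(s)\big(\|\gamma_{0,s}-\gamma_{t,s}\|_{L^2}+\|\gamma_{t,s}\|_{L^2}|g_{0,s}-g_{t,s}|\big)ds .
\]
The Cauchy--Schwarz inequality and \eqref{eq:rho} now give $\E_\Q[\underline g^2\mathcal R]\lesssim t^{\eta/4}\sqrt{\log(e/t)}$. With \eqref{eq:inf}, this completes the proof.
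\end{proof}

\section{Lower bounds: proofs of Proposition \ref{prop:lowerA} and Proposition \ref{prop:lowerB}}\label{sec:lower}

\subsection{Variance of the Fourier modes}

\begin{proof}[Proof of Proposition \ref{prop:lowerA}]
For $n>j$ let $\Pi=\Pi_n-\Pi_j$, and put
\[
S(\phi)=\|A^{1/2}\Pi\phi\|_{L^2}^2-\operatorname{rank}\Pi,\qquad L=\sum_{2^j<|k|\le2^n}a_k^{-1}.
\]
Under $\mu$, $S$ is a centred chi-square variable with $O(4^n)$ degrees of freedom. For large $j$ we have $L\asymp n-j$. On the lattice, two Gaussian integrations by parts and \eqref{eq:V} give
\[
\E_\nu S=\E_\nu\ip{\nabla V}{\Pi c_\infty\nabla V}-\beta L\,\E_\nu V .
\]
Since $\Pi c_\infty\lesssim c_{4^{-j}}$, the first term is $O(2^{-\eta j})$ by \eqref{eq:fisher}. We let $\epsilon\to0$ using Lemma~\ref{lem:conv}. In the continuum $\E_\nu V>0$, so for large $j$,
\begin{equation}\label{eq:gap}
\E[S(\phi)-S(\phi')]\gtrsim n-j .
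\end{equation}
On the other hand, $S(\phi')-S(\phi)=\ip{A\Pi h}{\Pi(\phi+\phi')}$.

Take $n=2j$. The vector $\Pi\phi$ satisfies $\E\|\Pi\phi\|_{L^2}^2=L$, and its covariance has norm $O(4^{-j})$. By Gaussian concentration and $\nu\lesssim\mu$, both $\|\Pi\phi\|_{L^2}$ and $\|\Pi\phi'\|_{L^2}$ are at most $\sqrt L+1$, outside an event of probability $O(\exp(-c4^j))$. This event contributes $o(1)$ to \eqref{eq:gap}, because $\|S(\phi)-S(\phi')\|_2\lesssim4^j$. Hence $j\lesssim\sqrt j\,\E\|h\|_{H^2}+o(1)$, which forces $\E\|h\|_{H^2}=\infty$.

For the second claim take $n=j+1$. The variables
\[
T=2^{-j}|S(\phi)-S(\phi')|,\qquad T'=2^{-j}\|A^{1/2}\Pi(\phi+\phi')\|_{L^2}
\]
have moments of all orders bounded uniformly in $j$, and $T\lesssim2^{-j(\alpha-1)}\|h\|_{H^\alpha}T'$. For $0<\theta<p$, \eqref{eq:gap} and H\"older's inequality give
\[
2^{-j}\lesssim\E T\lesssim2^{-j\theta(\alpha-1)}\E\big[\|h\|_{H^\alpha}^\theta(T')^\theta T^{1-\theta}\big]\lesssim2^{-j\theta(\alpha-1)}.
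\]
Thus $\theta(\alpha-1)\le1$, and we let $\theta\uparrow p$.
\end{proof}

\subsection{Peaks of the chaos}

Let $\ell=2^{-n}$ be small and $L=\log(1/\ell)$. Let $D_1,\dots,D_N$ be the $N=(4\ell)^{-2}$ discs of radius $\ell$ with centres $x_i\in\Omega\cap4\ell\Z^2$. Let $D_i'$ be the concentric discs of radius $\ell/2$. By the Markov property, $\phi\sim\mu$ decomposes as
\[
\phi=\psi+\sum_{i=1}^N\phi_i
\]
with independent summands. Here $\phi_i$ is the massive Dirichlet free field in $D_i$. In $D_i$ we have $\psi=P\phi$, where $P(x,dy)$ is the Poisson kernel of $-\Delta+m^2$, which has total mass $1-O(\ell^2)$.

For $x,x'\in D_i'$ we have $\E\psi_x\psi_{x'}=\int c_\infty(x',y)P(x,dy)$. By \eqref{eq:green} and $|\nabla_xc_\infty(x,y)|\lesssim|x-y|^{-1}$,
\begin{equation}\label{eq:psi}
\E\psi_x\psi_{x'}=\frac L{2\pi}+O(1),\qquad\E(\psi_x-\psi_{x'})^2\lesssim\frac{|x-x'|}\ell .
\end{equation}
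By Dudley's bound, the oscillation of $\psi$ on $D_i'$ has bounded expectation. Define
\[
\sm_i=\ell^{-2}\int_{D_i'}e^{-\sqrt\beta\psi_x+\frac\beta2\E\psi_x^2}M^+(dx).
\]
This is $\ell^{-2}$ times the mass of $D_i'$ for the chaos of $\sqrt\beta\phi_i$, so it depends on $\phi_i$ only. Lemma~\ref{lem:tail} gives, uniformly in small $\ell$,
\begin{equation}\label{eq:tail}
\mu(\sm_i>y)\asymp y^{-r_*},\qquad y\ge1 .
\end{equation}
Fix $p\ge2$ with $\sigma_p<1$, and set
\[
y_0=\ell^{-2-2/r_*+4/p}\ge1,\qquad\Lambda=\ell^{2r_*(1-2/p)}\le1,\qquad\Upsilon=L^{-1/2}\ell^{2r_*/p^2}.
\]
Then $Ny_0^{-r_*}\asymp\Lambda$ and $\Lambda^{1/p}\Upsilon=L^{-1/2}\ell^{\sigma_p}$. Also $\ell^2=o(\Upsilon)$, since $2r_*/p^2\le\sigma_p<1$.

\begin{lemma}\label{lem:peaks}
For small $\ell$ and all $y\in[y_0,ey_0]$,
\[
\mu\big(\max_i\sm_i>y\big)-\nu\big(\max_i\sm_i>y\big)\gtrsim\Lambda\Upsilon .
\]
\end{lemma}

\begin{proof}
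All expectations refer to $\mu$. Let $I_i=\mathbf 1_{\sm_i>y}$ and $a=\E I_i\asymp\Lambda/N$. Then $(1-a)^N\ge c_0$ for some constant $c_0>0$. Telescoping gives
\[
\prod_i(1-I_i)-(1-a)^N=-\sum_iR_i(I_i-a),\qquad R_i=(1-a)^{N-i}\prod_{l<i}(1-I_l).
\]
The difference to be estimated therefore equals $-Z^{-1}\sum_i\E[R_i(I_i-a)e^{-V}]$.

Write $V=V_i+V_i^c$ with $V_i=w(D_i)$. The variables $R_i$, $V_i^c$ and $\psi$ are functions of $\phi-\phi_i$, and hence jointly independent of $I_i$. Since $\E V_i\lesssim\ell^2$,
\begin{align}
-\E[R_i(I_i-a)e^{-V}]&=\E\big[R_i(I_i-a)e^{-V_i^c}(1-e^{-V_i})\big]\notag\\
&\ge\E\big[R_iI_ie^{-V_i^c}(1-e^{-V_i})\big]-Ca\ell^2 .\label{eq:onedisc}
\end{align}
Let $b=4L/(p\sqrt\beta)$. For a large constant $K$ consider the event
\[
\mathcal A_i=\Big\{\psi_{x_i}\in[b,b+1],\quad\operatorname{osc}_{D_i'}\psi\le K,\quad V_i^c\le K,\quad I_l=0\text{ for all }l<i\Big\},
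\]
which is independent of $I_i$. On $\mathcal A_i\cap\{I_i=1\}$ we have $R_i\ge c_0$ and, by \eqref{eq:psi},
\[
V_i\gtrsim\ell^{2+\beta/4\pi}e^{\sqrt\beta b}\,y_0=1 .
\]
So \eqref{eq:onedisc} is at least $ca\,\mu(\mathcal A_i)-Ca\ell^2$. After summing over $i$, it remains to show that $\mu(\mathcal A_i)\gtrsim\Upsilon$.

By \eqref{eq:psi}, $\mu(\psi_{x_i}\in[b,b+1])\asymp L^{-1/2}e^{-\pi b^2/L}=\Upsilon$. Conditionally on $\psi_{x_i}=b'\in[b,b+1]$, the field has the law of $\phi+\zeta\Gamma$, where $\phi\sim\mu$ and
\[
\Gamma(x)=\int c_\infty(x,x')P(x_i,dx'),\qquad\zeta=\frac{b'-\psi_{x_i}}{\Gamma(x_i)} .
\]
On $D_i'$ we have $\Gamma=L/2\pi+O(1)$. Outside $\overline{D_i}$ we have $\Gamma=c_\infty(\cdot,x_i)$, by the mean value property. As $\ell\to0$, $\sqrt\beta\zeta/2\pi\to4/p\le2$ in probability, uniformly in $b'$.

Fix $\chi\in(2,2+\beta/4\pi)$. With probability tending to one, $\sqrt\beta|\zeta|\le2\pi\chi$. In that case the shift changes $\operatorname{osc}_{D_i'}\psi$ by $O(1)$, and
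\[
V_i^c(\phi+\zeta\Gamma)\lesssim\int_\Omega|x-x_i|^{-\chi}w(dx).
\]
This integral is a.s.\ finite by \eqref{eq:seiberg}, and its law does not depend on $i$ or $\ell$. For large $K$ and small $\ell$, the second and third conditions in $\mathcal A_i$ thus hold together with conditional probability at least $1-c_0/2$. The fourth condition is independent of $\psi$ and has probability at least $c_0$. Hence $\mu(\mathcal A_i)\gtrsim c_0\Upsilon/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lowerB}]
We first compare $\sm_i(\phi)$ and $\sm_i(\phi')$. By martingale convergence, $\mu$-a.s.\ the measure $M^+$ is the weak limit of the Wick exponentials of $\sqrt\beta\,\Pi_j\phi$, and $\psi$ is the uniform limit of $P\Pi_j\phi$ on $D_i'$. We use these versions, which are also defined $\nu$-a.s. Since $h\in H^\alpha$ with $\alpha>1$, we have $\Pi_jh\to h$ uniformly. Thus a.s.
\[
M^+(\phi')=e^{\sqrt\beta h}M^+(\phi),\qquad\psi(\phi')=\psi(\phi)+Ph\quad\text{on }D_i' .
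\]
As $|h-Ph|\lesssim\omega_n(h)$ on $D_i$, it follows that $\sm_i(\phi)\le e^{C\omega_n(h)}\sm_i(\phi')$.

Let $F=1\wedge\log_+(\max_i\sm_i/y_0)$. Then $F(\phi)-F(\phi')\lesssim\omega_n(h)\mathbf 1_{F(\phi)>0}$. Integrating Lemma~\ref{lem:peaks} against $dy/y$ gives
\[
\Lambda\Upsilon\lesssim\E[F(\phi)-F(\phi')]\lesssim\E\big[\omega_n(h)\mathbf 1_{F(\phi)>0}\big].
\]
By \eqref{eq:tail}, $\mu(F>0)\lesssim\Lambda$. H\"older's inequality yields $\|\omega_n(h)\|_p\gtrsim\Lambda^{1/p}\Upsilon=L^{-1/2}\ell^{\sigma_p}$. For $p=2$ we have $\Lambda=1$, and the last display bounds $\E\,\omega_n(h)$ directly.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Define the coupling by \eqref{eq:def}. By Proposition~\ref{prop:sde}, $\Phi^\cE$ is continuous and tends to $U_{\infty,\infty}=0$. The field $\Phi_t^\cE$ is $\cF_{t,\infty}$-measurable, hence independent of $Y_t=\Phi_0^\GFF-\Phi_t^\GFF$. Its law is that of $\Phi_t^\GFF$ under $\Q$, which is $\nu_t^{\cE}$.

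For the estimates we may assume $p\ge2$ and $\alpha\ge1$. Choose $\sigma\in(\alpha-1,\sigma_p)$. Minkowski's inequality, \eqref{eq:q} and Proposition~\ref{prop:drift} give
\[
\big(\E\|\Phi_t^\Delta\|_{H^\alpha}^p\big)^{1/p}\lesssim\int_{t\wedge1}^1s^{(\sigma-1-\alpha)/2}ds+\int_1^\infty s^{-2}ds .
\]
This is bounded uniformly in $t\ge0$, which is \eqref{eq:main1}. The same inequality with $2$ in place of $\alpha$ and $t\ge t_0$ gives \eqref{eq:main2}.

Since $\alpha_p$ is continuous in $p$, \eqref{eq:main1} also holds for some $\alpha'>\alpha$ and $p'>p$. Interpolating between $L^2$ and $H^{\alpha'}$, Proposition~\ref{prop:stab} shows that $\|\Phi_0^\Delta-\Phi_t^\Delta\|_{H^\alpha}\to0$ in probability, uniformly in $\epsilon$. The bound on the $p'$-th moments then gives \eqref{eq:main3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Identify a lattice field with the trigonometric polynomial that has the same Fourier coefficients. This preserves the Sobolev norms. By Lemma~\ref{lem:conv}, any sequence of lattice couplings with $\epsilon\to0$ is tight in $H^{-1}\times H^{-1}$, and its limit points couple the continuum measures. The cost is lower semicontinuous on this space, so
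\[
\cW^0_{\alpha,p}\le\liminf_{\epsilon\to0}\cW^\epsilon_{\alpha,p}.
\]
It is therefore enough to prove (i) for $\epsilon>0$ and (ii) for $\epsilon=0$.

\smallskip
\emph{Part (i).} For $p\ge1$ this is Theorem~\ref{thm:coupling}. Let $p<1$, $1\le\alpha<1+\sigma_2/p$ and $\sigma\in(p(\alpha-1),\sigma_2)$. In this part we use the conventions $\Pi_{-1}=0$ and $\Pi_{J+1}=\mathrm{id}$. Let
\[
f_j=Z^{-1}\E[e^{-V}\mid\phi-\Pi_j\phi],\qquad-1\le j\le J+1,
\]
so that $f_{-1}\mu=\nu$ and $f_{J+1}\mu=\mu$. For $0\le j\le J$ we apply the Poincar\'e inequality in the variable $(\Pi_{j+1}-\Pi_j)\phi$, whose frequencies satisfy $|k|\asymp2^j$. With the first bound of Lemma~\ref{lem:sieve}, and $\rho$ as in Lemma~\ref{lem:key}, this gives
\[
\E(f_j-f_{j+1})^2\lesssim\E\,[\rho]_j^2\lesssim4^{-j\sigma}.
\]
The resulting bound is trivial for $j=-1$.

We couple $f_j\mu$ and $f_{j+1}\mu$ as follows. The common part $(f_j\wedge f_{j+1})\mu$ stays in place. Given $\phi-\Pi_{j+1}\phi$, the two remainders $(f_j-f_{j+1})_\pm\,\mu$ have the same mass $d$, and $\E d\lesssim2^{-j\sigma}$. After normalisation, their densities with respect to the law of $\Pi_{j+1}\phi$ are at most $1/(Zd)$.

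Talagrand's inequality \cite{T} states that the squared quadratic transport distance to a Gaussian measure, for its Cameron--Martin norm, is at most twice the relative entropy. The normalised remainders can thus be coupled with mean squared $H^1$ distance $O(\log\frac1{Zd})$. The resulting difference $h_j$ lies in the range of $\Pi_{j+1}$, and for every $\delta\in(0,1)$,
\[
\E\|h_j\|_{H^\alpha}^p\lesssim2^{jp(\alpha-1)}\E\Big[d\Big(\log\frac1{Zd}\Big)^{p/2}\Big]\lesssim2^{jp(\alpha-1)}(\E d)^{1-\delta}\lesssim2^{jp(\alpha-1)-j\sigma(1-\delta)}.
\]
For small $\delta$ this is summable in $j$. Gluing the couplings and using $\|\sum_jh_j\|^p\le\sum_j\|h_j\|^p$ proves (i).

\smallskip
\emph{Part (ii).} Proposition~\ref{prop:lowerA} covers all cases in which the minimum in \eqref{eq:alphap} equals $1$. Assume that it is less than $1$, and suppose that a coupling with difference $h$ satisfies $\E\|h\|_{H^\alpha}^p<\infty$.

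Put $h_i=(\Pi_i-\Pi_{i-1})h$ for $i\ge0$, with $\Pi_{-1}=0$. Bernstein's inequalities give
\begin{equation}\label{eq:bernstein}
\omega_n(h)\lesssim\sum_i(1\wedge2^{i-n})\|h_i\|_{L^\infty},\qquad\|h_i\|_{L^\infty}\lesssim2^{2i/r}\|h_i\|_{L^r}\quad(r\ge2).
\end{equation}
With $r=2$ and Young's inequality for sequences, we obtain
\begin{equation}\label{eq:embed}
\sum_n4^{ns}\omega_n(h)^2\lesssim\|h\|_{H^{1+s}}^2,\qquad0<s<1 .
\end{equation}

If $p\in[1,2]$ and $\alpha\ge1+\sigma_2$, then \eqref{eq:embed}, Jensen's inequality in $\ell^2$ and Proposition~\ref{prop:lowerB} give the contradiction
\[
\big(\E\|h\|_{H^\alpha}\big)^2\gtrsim\sum_n4^{n\sigma_2}\big(\E\,\omega_n(h)\big)^2\gtrsim\sum_{n\ge n_0}\frac1n=\infty .
\]

If $p>2$ and $\alpha>1+\sigma_p$, then \eqref{eq:embed} gives $\|\omega_n(h)\|_p\lesssim2^{-ns}$ for some $s>\sigma_p$. This contradicts Proposition~\ref{prop:lowerB}.

Finally, let $p<1$ and $p(\alpha-1)>\sigma_2$. Under $\mu$, the field $(\Pi_i-\Pi_{i-1})\phi$ has bounded pointwise variance. Since $\nu\lesssim\mu$, \eqref{eq:bernstein} with large $r$ shows that every moment of $\|h_i\|_{L^\infty}$ is $O(2^{i\delta})$, for every $\delta>0$. We also have $\|h_i\|_{L^\infty}\lesssim2^{-i(\alpha-1)}\|h\|_{H^\alpha}$. For $0<\theta<p$, H\"older's inequality gives
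\[
\E\|h_i\|_{L^\infty}\lesssim2^{-i\theta(\alpha-1)}\E\big[\|h\|_{H^\alpha}^\theta\|h_i\|_{L^\infty}^{1-\theta}\big]\lesssim2^{-i\theta(\alpha-1)+i\delta}.
\]
Taking $\theta$ close to $p$ and $\delta$ small, \eqref{eq:bernstein} yields $\E\,\omega_n(h)\lesssim2^{-ns}$ for some $s>\sigma_2$. This again contradicts Proposition~\ref{prop:lowerB}.
\end{proof}

\begin{proof}[Proof of the claim in Remark \ref{rem:polchinski}]
By \cite[Section 2.1]{H}, the Polchinski process $\bar\Phi$ exists for all $\beta<8\pi$. It satisfies $\bar\Phi_s\sim\nu_s^\cE$ and $\bar\Phi_0-\Phi_0^\GFF=-\int_0^\infty q_s^2\nabla v_s(\bar\Phi_s)ds$. Since $\nabla v_s(\Phi_s^\GFF)=\E_\Q[\nabla V\mid\cF_{s,\infty}]$, we have
\[
\E\|q_s\nabla v_s(\bar\Phi_s)\|_{L^2}\lesssim\E\|q_sw\|_{L^2}.
\]
This is $O(1/s)$ for $s\ge1$. For $s\le1$ let $r=2\wedge\sqrt{r_*}$ and $\sigma=(\xi(r)-2)/r=\alpha^*-1$. With $j=j(s)$, Lemmas~\ref{lem:sieve} and~\ref{lem:moments} give
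\[
\E\|q_sw\|_{L^2}\lesssim2^j\Big(\sum_{B\in\cD_j}\E\,w(B)^r\Big)^{1/r}\lesssim s^{(\sigma-1)/2}.
\]
By \eqref{eq:q}, $\E\|\bar\Phi_0-\Phi_0^\GFF\|_{H^\alpha}$ is bounded uniformly in $\epsilon$ for $\alpha<\alpha^*$.
\end{proof}

\appendix

\section{Existence of solutions to the SDE for $\epsilon>0$}\label{app:sde}

\begin{proof}[Proof of Proposition \ref{prop:sde}]
Here constants may depend on $\epsilon$. The function $G_{t,s}(\varphi)$ is positive, and it is jointly continuous, with its derivatives in $\varphi$, on $\{0\le t\le s\le\infty\}\times X_\epsilon$. Marginals of log-concave functions are log-concave \cite{Pr} and $V$ is convex, so $\log G_{t,s}$ is concave.

Fix a path $Y$ that is continuous on $[0,\infty]$. Let $K_s=(1+sA)/(1+s)$, which is bounded with bounded inverse. For $D_s=U_{t,s}-(Y_s-Y_t)$, equation \eqref{eq:sde} reads
\[
\dot D_s=(1+s)^{-2}K_s^{-2}\nabla\log G_{t,s}(Y_s-Y_t+D_s),\qquad D_t=0 .
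\]
In the time variable $s/(1+s)\in[0,1]$, this is an ordinary differential equation whose right hand side is continuous, and locally Lipschitz in $D$. Since $\dot K_s=(1+s)^{-2}(A-1)$, concavity gives
\[
\frac12\frac d{ds}\|K_sD_s\|_{L^2}^2\le(1+s)^{-2}\Big(C\|D_s\|_{L^2}^2+\|D_s\|_{L^2}\|\nabla\log G_{t,s}(Y_s-Y_t)\|_{L^2}\Big).
\]
The last norm is bounded in $(t,s)$ by compactness, so Gronwall's lemma bounds $D$ uniformly. Global existence, uniqueness and continuity in $(t,s)$ follow from the standard theory of such equations. In particular, $U_{t,s}$ is a measurable function of $(Y_\tau-Y_t)_{t\le\tau\le s}$.

The density of $\Q$ on $\cF_{t,s}$ is $g_{t,s}/Z$. By \eqref{eq:ito} and Girsanov's theorem,
\[
\tilde W_s=W_s-W_t-\int_t^su_{t,\tau}(Y_\tau-Y_t)\,d\tau
\]
is a Brownian motion under $\Q$. Thus $Y_s-Y_t$ solves \eqref{eq:sde} with the driving path $\int_t^sq_\tau\,d\tilde W_\tau$. The solution is a function of the driving path, so the two laws agree.
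\end{proof}

\section{Estimates for the multiplicative chaos}\label{app:chaos}

We use three known results; see \cite{K}, \cite[Section 2]{RV} and \cite[Section 2.3]{W}.
\begin{itemize}
\item \emph{Kahane's inequality.} If one centred Gaussian field $X$ has pointwise smaller covariance than another, then $\E f(\int e^{X-\E X^2/2}d\varrho)$ is smaller for it. Here $\varrho$ is any finite measure and $f$ is convex with polynomial growth. For concave $f$ the inequality is reversed.
\item \emph{Moments.} Consider a field on a bounded planar set with covariance $\frac1{2\pi}\log\frac1{|x-y|}$ plus a bounded continuous function. The chaos of $\sqrt\beta$ times this field has finite moments of all orders in $[1,r_*)$. Comparing with a martingale approximation of such a chaos, these moments are bounded, uniformly in $\delta\in(0,1]$, for all fields with covariance at most $\frac1{2\pi}\log\frac1{|x-y|\vee\delta}+C$.
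\item \emph{Integrable singularities.} For fixed $x_0\in\Omega$ and $\chi<2+\beta/4\pi$,
\begin{equation}\label{eq:seiberg}
\int_\Omega|x-x_0|^{-\chi}M^\pm(dx)<\infty\qquad\text{a.s.}
\end{equation}
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
The covariance of $\Psi$ has multiplier $\vartheta_k/a_k$, where $\vartheta_k=(1+sa_k)^{-1}$ or $\vartheta_k=\mathbf 1_{|k|\le2^j}$. In both cases $\vartheta_k\lesssim(1+4^{-j}|k|^2)^{-1}$ and $1-\vartheta_k\lesssim4^{-j}a_k$. Moreover $a_k^{-1}=(m^2+|k|^2)^{-1}+O(\epsilon^2)$. For $x,y$ in the same box of $\cD_j$ this gives
\begin{equation}\label{eq:Psi}
\E\Psi_x\Psi_y=\sum_k\frac{\vartheta_k\cos(k\cdot(x-y))}{a_k}=\sum_{|k|\le2^j}\frac1{m^2+|k|^2}+O(1)=\frac{j\log2}{2\pi}+O(1).
\end{equation}
Let $\mathcal N_l$ be a centred Gaussian variable with variance $l\log2/2\pi$. Then
\begin{equation}\label{eq:lognormal}
\E\big(4^{-l}e^{\sqrt\beta\mathcal N_l-\frac\beta2\E\mathcal N_l^2}\big)^r=2^{-l\xi(r)} .
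\end{equation}
By \eqref{eq:green} and \eqref{eq:Psi}, for $x,y\in b$,
\[
\E Y_xY_y\le\E\mathcal N_{i-j}^2+\frac1{2\pi}\log\frac{2^{-i}}{|x-y|\vee\epsilon}+C .
\]
Extend $Y$ to be constant on lattice cells and rescale $b$ to unit size; if $i=0$, first cut $b$ into four pieces. Kahane's inequality, the uniform moment bound and \eqref{eq:lognormal} give $\E\,z(b)^r\lesssim2^{-(i-j)\xi(r)}$. The same argument for $\phi$, with $j=0$, bounds $\E\,w(b)^r$.

For the conditional estimate we treat the two signs separately, using that $x^\theta$ is subadditive. Add to $\Psi$ an independent constant Gaussian field of bounded variance. This changes the $\theta$-th moment by a bounded factor, and by \eqref{eq:Psi} it makes the covariance on $B$ at least $\E\mathcal N_j^2$. Given $Y$, Kahane's inequality for the concave function $x^\theta$ allows us to replace this field by $\mathcal N_j$. The claim then follows from \eqref{eq:lognormal}.
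\end{proof}

\begin{lemma}\label{lem:tail}
The estimate \eqref{eq:tail} holds uniformly in small $\ell$.
\end{lemma}

\begin{proof}
After rescaling, $\sm=\sm_i$ is the chaos mass of $\{|x|<1/2\}$ for the Dirichlet free field with mass $m\ell$ in the unit disc. Let $\sm^0$ be the same quantity for the massless field. Its covariance is $\frac1{2\pi}\log\frac1{|x-y|}$ plus a smooth function, so by \cite[Theorem 1.1 and Corollary 1.2]{W}, $y^{r_*}\PP(\sm^0>y)$ has a limit in $(0,\infty)$ as $y\to\infty$.

The massless field is the massive one plus an independent field $\Xi$, whose covariance is at most $m^2\ell^2(-\Delta)^{-2}$ as an operator. A Gaussian field with covariance $(-\Delta)^{-2}$ is continuous. By Anderson's inequality,
\[
S=\sup_{|x|\le1/2}\Big(\sqrt\beta|\Xi_x|+\frac\beta2\E\,\Xi_x^2\Big)
\]
therefore has exponential moments of all orders, bounded uniformly in $\ell$. It is independent of $\sm$, and $e^{-S}\sm\le\sm^0\le e^S\sm$.

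For large $K$ we have $\frac12\PP(\sm>y)\le\PP(\sm^0>e^{-K}y)$, which gives the upper bound for all $y>0$. Using it,
\[
\PP(\sm^0>y)\le\PP(\sm>e^{-K}y)+Cy^{-r_*}\E\big[e^{r_*S}\mathbf 1_{S>K}\big].
\]
Taking $K$ large gives the lower bound.
\end{proof}

The last lemma is known, see \cite{Sh,HZ}. We include a short proof that covers both models.

\begin{lemma}\label{lem:conv}
Realise the free fields $\phi^\epsilon$, $\epsilon\ge0$, so that $\sqrt{a_k}\,\hat\phi^\epsilon(k)$ does not depend on $\epsilon$ as long as $|k|_\infty<\pi/\epsilon$. Then $(\phi^\epsilon,V(\phi^\epsilon))\to(\phi^0,V(\phi^0))$ in probability in $H^{-1}\times\R$. In particular, $\nu^{\cE_\epsilon}\to\nu^{\cE_0}$ weakly on $H^{-1}$.
\end{lemma}

\begin{proof}
The convergence of $\phi^\epsilon$ is clear from the Fourier series. Write $V^\epsilon=V(\phi^\epsilon)$ and $V_j^\epsilon=\E[V^\epsilon\mid\Pi_j\phi^\epsilon]$. For fixed $j$, $V_j^\epsilon$ is a Riemann sum which converges a.s.\ to $V_j^0$. Moreover $V_j^0\to V^0$ by martingale convergence.

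Let $\tilde V^\epsilon$ be obtained by resampling $\phi^\epsilon-\Pi_j\phi^\epsilon$. The Poincar\'e inequality and \eqref{eq:fisher} give $\E(e^{-V^\epsilon}-e^{-\tilde V^\epsilon})^2\lesssim2^{-\eta j}$. Since $V^\epsilon$ is bounded in $L^{r_0}(\PP)$, it follows that
\[
\E|V^\epsilon-V_j^\epsilon|\le\E|V^\epsilon-\tilde V^\epsilon|\to0\qquad(j\to\infty),
\]
uniformly in $\epsilon>0$. Hence $V^\epsilon\to V^0$ in probability. The weak convergence follows because $0\le e^{-V^\epsilon}\le1$.
\end{proof}

\end{document}
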